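\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{\sffamily Theorem}
\newtheorem{proposition}{\sffamily Proposition}
\newtheorem{lemma}{\sffamily Lemma}
\newtheorem{corollary}{\sffamily Corollary}
\newtheorem{remark}{\sffamily Remark}

\def\bbR{{\mathbb R}}
\def\bbP{{\mathbb P}}
\def\bbE{{\mathbb E}}
\def\cM{{\cal M}}
\def\cR{{\cal R}}
\def\cK{{\cal K}}
\def\eps{\varepsilon}
\def\lb{\lambda_\bullet}
\def\ld{\lambda_\dagger}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\med}{med}

\title{Right-angled Dirichlet layers of high dimension:\\ the lowest spectrum and the number of bound states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Dirichlet Laplacian in the layers of width $2$ around the boundaries of all monotone unions of orthants in $\bbR^n$. The Fichera layer is the simplest of them. The least possible bottom of the spectrum is shown to be asymptotic to $4\sqrt{\cK/(\pi n)}$, where $\cK$ is the small ball constant of the fractional Brownian motion of index $1/4$, and the layer defined by the median of the coordinates is asymptotically extremal. The discrete spectrum of such a layer can be empty, and it can contain arbitrarily many points. The results are applied to Brownian exit times.
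\end{abstract}

{\bf AMS classification codes:} Primary: 35P15, 81Q10; Secondary: 60J65, 60G22.

\section{Introduction}

A corner in a hard-wall layer lowers the spectrum of the Dirichlet Laplacian. For the L-shaped strip this is classical, see \cite{EK}. The three-dimensional analogue, called the Fichera layer, was analysed in \cite{DLO}, and layers over convex polyhedral angles in $\bbR^3$ in \cite{BM}. Bakharev and Nazarov \cite{BN} passed to arbitrary dimension. They proved that the Fichera layer $\{|\min_j x_j|<1\}$ and the cross $\{\min_j|x_j|<1\}$ have a bound state for each $n\ge2$, and that the spectrum of the former never goes below $\pi^2/16$. They conjectured that the bound state is unique, and that the cross also admits a positive lower bound independent of $n$.

Here we ask the underlying questions for a whole class of right-angled layers: how low can the spectrum be in dimension $n$, and how many bound states can there be? Let $\cM_n$ be the finite set of functions
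\begin{equation}\label{maxmin}
f(x)=\max_{A\in{\cal A}}\,\min_{j\in A}x_j,\qquad x\in\bbR^n,
\end{equation}
where ${\cal A}$ is a nonempty family of nonempty subsets of $\{1,\dots,n\}$. The sets $\{f\ge0\}$ are exactly the nontrivial unions of orthants that are closed under increasing the coordinates. We consider the problem
\begin{equation}\label{problem}
-\Delta u=\lambda u\quad\text{in}\quad\Theta_f=\{x\in\bbR^n\colon|f(x)|<1\};\qquad u=0\quad\text{on}\quad\partial\Theta_f.
\end{equation}
The symmetric members of $\cM_n$ are the order statistics $x_{(1)}\le\dots\le x_{(n)}$. They give the layers
$$
\Theta_{p,q}=\{x\in\bbR^{p+q+1}\colon|x_{(p+1)}|<1\},\qquad p,q\ge0.
$$
Thus $\Theta_{0,n-1}$ is the Fichera layer, while $\Theta_{p,p}$ is the layer of the median.

Denote by $\lb$ the bottom of the spectrum. Our main result consists of the formulae
\begin{equation}\label{main}
\min_{f\in\cM_n}\lb(\Theta_f)\sim4\sqrt{\frac{\cK}{\pi n}},\qquad
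\lb(\Theta_{p,q})\sim2\sqrt{\frac\cK\pi\Big(\frac1p+\frac1q\Big)},
\end{equation}
as $n\to\infty$ and $\min(p,q)\to\infty$, respectively. The constant $\cK$ is defined in Proposition~\ref{tools}. So the median is asymptotically extremal among doubly exponentially many layers, and the dimension-free bound of \cite{BN} depends on the special shape of the Fichera layer. As a by-product, there is no such bound for the cross.

We also prove that, for $n\ge2$, all layers $\Theta_{p,q}$ and all extremal layers have a bound state. On the other hand, some layers $\Theta_f$ with $f$ depending on every variable have none, and others have arbitrarily many.

\begin{remark}
We do not settle the uniqueness conjecture of \cite{BN} for the Fichera layer and the cross themselves. Theorem~\ref{many} shows that right angles and constant width do not suffice for uniqueness.
\end{remark}

The reason for \eqref{main} is roughly this. Regard the coordinates as Brownian particles, and let $\rho$ be their density near the origin. To maintain this density costs the energy $\frac{\rho^2}4(\frac1p+\frac1q)$. To keep the particle of rank $p+1$ in $(-1,1)$ then costs $4\cK/(\pi\rho^2)$. It remains to optimize in $\rho$.

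The appearance of the fractional Brownian motion in the motion of a ranked particle goes back to Harris \cite{Ha} and D\"urr, Goldstein and Lebowitz \cite{DGL}; for the median see Swanson \cite{Sw}. The constant $\cK$ also governs small balls for the stochastic heat equation \cite{KKM}, and Lemma~\ref{gauss} is a statement of this kind. Our comparison of an arbitrary $f$ with the median is modelled on H\'ajek's convolution theorem \cite{Hj}. It uses the smoothing and replacement technique from the work on the ``Majority is Stablest'' theorem \cite{MOO,Mo}.

Section~\ref{prelim} collects the tools, and Section~\ref{contin} locates the continuous spectrum. Section~\ref{lower} gives a lower estimate valid for all layers, and in Section~\ref{asymp} we show that it is sharp. Section~\ref{discrete} deals with the discrete spectrum, and Section~\ref{exit} with exit times.

\medskip
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm in $L_2$, and $\cR(u)=\|\nabla u\|^2/\|u\|^2$, with $\cR(0)=\infty$. For a process $X$ we put $|X|_T=\max_{0\le t\le T}|X(t)|$. The interval $I=(-1,1)$ and its powers carry the normalized Lebesgue measure. The function $\psi(t)=\max(-1,\min(t,1))$ is used throughout.

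\section{Preliminary information}\label{prelim}

For $f\in\cM_n$ and any nondecreasing function $\phi$ we have
\begin{equation}\label{commute}
f(\phi(x_1),\dots,\phi(x_n))=\phi(f(x)).
\end{equation}
Taking translations for $\phi$, we see that $\Theta_f$ is the domain between two translates of a Lipschitz graph. So $H^1_0(\Theta_f)$ consists of the functions in $H^1(\bbR^n)$ that vanish a.e.\ outside $\Theta_f$, and $\lb(\Theta_f)$ is the infimum of $\cR$ over this space. We set
$$
\mu_n=\min_{f\in\cM_n}\lb(\Theta_f).
$$
A variable on which $f$ does not depend has no effect on $\lb$, hence $\mu_n$ is nonincreasing.

To \emph{freeze} the variable $x_j$ is to substitute $x_j=\pm\infty$ in \eqref{maxmin}. The result $f^{j,\pm}$ either belongs to $\cM_{n-1}$ or is identically infinite. In the second case its layer is empty and $\lb=\infty$. By \eqref{commute} with $\phi=\psi$, in the half-space $\{\pm x_j\ge1\}$ the layer $\Theta_f$ coincides with the cylinder over $\Theta_{f^{j,\pm}}$.

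As in \cite{BN}, ``continuous spectrum'' means the essential spectrum, and $\ld$ is its lower bound. By Persson's formula \cite{Pe}, $\ld$ is the limit as $R\to\infty$ of the infimum of $\cR(u)$ over $u\in H^1_0$ vanishing for $|x|<R$. If $\lb<\ld$, then $\lb$ is a simple eigenvalue. Its eigenfunction is positive and decays exponentially, see \cite[Sec.~2]{BN} and the references there.

If Lipschitz functions $\chi_k$ satisfy $\sum\chi_k^2=1$, then
\begin{equation}\label{IMS}
\sum_k\|\nabla(\chi_ku)\|^2=\|\nabla u\|^2+\int u^2\sum_k|\nabla\chi_k|^2\,dx.
\end{equation}
In particular, $\min_k\cR(\chi_ku)\le\cR(u)+\sup\sum_k|\nabla\chi_k|^2$.

Let $B$ be the fractional Brownian motion of index $1/4$: the continuous centered Gaussian process with $B(0)=0$ and $\bbE(B(t)-B(t'))^2=|t-t'|^{1/2}$. We need three known facts.

\begin{proposition}\label{tools}
1. {\rm(Li and Linde \cite{LL}.)} There is $\cK\in(0,\infty)$ such that
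$$
\log\bbP\{|B|_T\le b\}\sim-\cK Tb^{-4}\quad\text{as}\quad Tb^{-4}\to\infty.
$$

2. {\rm(Anderson \cite{An}.)} If $G$ is a continuous centered Gaussian process and $Z$ is a continuous process independent of it, then $\bbP\{|G+Z|_T\le b\}\le\bbP\{|G|_T\le b\}$. The same holds for finite-dimensional vectors with the maximum norm.

3. {\rm(Hypercontractivity, \cite{Gr}, \cite[Ch.~5]{BGL}.)} For $\alpha\in(0,1)$ there is an integer $t_0$, independent of $N$, such that the Neumann heat operator $e^{t_0\Delta}$ is a contraction from $L_2(I^N)$ to $L_{2/\alpha}(I^N)$.
\end{proposition}

From now on $\gamma=16\cK/\pi$.

\section{Continuous spectrum in $\Theta_f$}\label{contin}

The argument of this section is that of \cite[Sec.~3]{BN}.

\begin{theorem}\label{HVZ}
For $f\in\cM_n$, $n\ge2$, the continuous spectrum of \eqref{problem} is the ray starting at
$$
\ld(\Theta_f)=\min_{j,\pm}\lb(\Theta_{f^{j,\pm}}).
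$$
\end{theorem}

\begin{proof}
The cylinder over $\Theta_{f^{j,\pm}}$ has the spectrum $[\lb(\Theta_{f^{j,\pm}}),\infty)$. Its singular Weyl sequences can be placed in $\{\pm x_j>1\}$, so this ray lies in the continuous spectrum of $\Theta_f$.

Conversely, take a partition $\sum\chi_{j,\pm}^2=1$, smooth and homogeneous of degree zero, with $\pm x_j\ge|x|/(2\sqrt n)$ on the support of $\chi_{j,\pm}$. If $u\in H^1_0(\Theta_f)$ vanishes for $|x|<R$ and $R$ is large, then $\cR(\chi_{j,\pm}u)\ge\lb(\Theta_{f^{j,\pm}})$. Since $\sum|\nabla\chi_{j,\pm}|^2=O(R^{-2})$ on the support of $u$, \eqref{IMS} and Persson's formula complete the proof.
\end{proof}

\section{A lower estimate for all layers}\label{lower}

\subsection{Comparison with a Gaussian process}

For a probability density $w$ on $I^r$, the symbol $\bbE_w$ refers to a random $r\times N$ array whose columns are independent with density $w$. Its rows are $Y_1,\dots,Y_r\in I^N$. The point of the first lemma is the independence of $N$.

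\begin{lemma}\label{copula}
Let $w$ be a bounded density with $\inf w>0$ and uniform one-dimensional marginals. There are $\delta_0,C>0$, depending only on $w$, with the following property. If a density $w'$ has uniform marginals and $\delta=\sup|w-w'|\le\delta_0$, then for all $N$ and all measurable $F_i\colon I^N\to[-1,1]$
$$
\Big|\bbE_w\prod_{i=1}^rF_i(Y_i)-\bbE_{w'}\prod_{i=1}^rF_i(Y_i)\Big|\le C\delta.
$$
\end{lemma}

\begin{proof}
Let $E$ be the averaging operator on $I$, and let $P=\theta\,{\rm Id}+(1-\theta)E$. Put $v=(P^{-1})^{\otimes r}w$ and $v'=(P^{-1})^{\otimes r}w'$. Fix $\theta<1$ so close to $1$ that $\inf v>0$. Then $|v-v'|\le C\delta$, and for small $\delta$ both $v$ and $v'$ are densities with uniform marginals. Since $P$ is symmetric,
$$
\bbE_w\prod F_i(Y_i)=\bbE_v\prod H_i(Y_i),\qquad H_i=P^{\otimes N}F_i,\quad|H_i|\le1,
$$
and the same is true for $w',v'$.

Let $E_j$ average in the $j$th variable, and let $D_j={\rm Id}-E_j$. The space $L_2(I^N)$ is the orthogonal sum of the ranges of $\prod_{j\in A}D_j\prod_{j\notin A}E_j$. On such a range $P^{\otimes N}=\theta^{|A|}$ and $\sum_jD_j=|A|$. Hence
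\begin{equation}\label{infl}
\sum_j\|D_jH_i\|^2\le\max_{d\ge0}d\,\theta^{2d}.
\end{equation}

Replace $v$ by $v'$ one column at a time. The change at step $j$ is the integral of $\prod_i(E_jH_i+D_jH_i)$ against $v-v'$ in column $j$ and against $v$ or $v'$ in the other columns. Expand the product. The terms with at most one factor $D_jH_i$ vanish, because $v$ and $v'$ have the same marginals. In the other terms use $|v-v'|\le C\delta$. Column $j$ is then integrated against the uniform measure, and every row is uniformly distributed in $I^N$. By the Cauchy--Schwarz inequality the change is at most $C\delta\sum_i\|D_jH_i\|^2$. Summation over $j$ and \eqref{infl} give the result.
\end{proof}

Let $X(t)$ be the stationary reflected Brownian motion in $I^N$ with generator $\Delta$. Its coordinates are independent. Let $G$ be the continuous centered Gaussian process with the covariance of $\sgn X_1(t)$. Expanding $\sgn$ in the Neumann eigenfunctions, we find
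\begin{equation}\label{cov}
\bbE\,G(0)G(t)=\sum_{k\ge0}\frac2{\omega_k}\,e^{-\omega_k|t|},\qquad\omega_k=\pi^2(k+1/2)^2.
\end{equation}

\begin{lemma}\label{convol}
For fixed $b>0$ and $t_1<\dots<t_r$,
$$
\limsup_{N\to\infty}\,\max_{f\in\cM_N}\bbP\Big\{\max_i|f(X(t_i))|\le\frac b{\sqrt N}\Big\}\le\bbP\Big\{\max_i|G(t_i)|\le b\Big\}.
$$
\end{lemma}

\begin{proof}
Take any sequence $f=f_N\in\cM_N$, and put
$$
R_i=\frac{2\,\#\{j\colon X_j(t_i)\le f(X(t_i))\}-N}{\sqrt N},\qquad S_i=\frac1{\sqrt N}\sum_j\sgn X_j(t_i).
$$
Then $\frac12\sqrt N\,|R_i+S_i|$ is the number of coordinates of $X(t_i)$ in the half-open interval with endpoints $0$ and $f(X(t_i))$. Each of the intervals $[-bN^{-1/2},0]$ and $[0,bN^{-1/2}]$ contains a binomial number of coordinates with mean $b\sqrt N/2$. So for any $\eta>0$, up to probability $o(1)$, the event in the lemma implies
\begin{equation}\label{RS}
\max_i|R_i+S_i|\le b+\eta.
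\end{equation}
Pass to a subsequence along which $(R,S)$ converges in law in $[-\infty,\infty]^r\times\bbR^r$, to $(R^*,S^*)$ say. By the central limit theorem $S^*$ has the law of $(G(t_i))$. We claim that $R^*$ and $S^*$ are independent.

The array with rows $X(t_i)$ has independent columns. Their density $w$ is a product of Neumann heat kernels, so it is positive and Lipschitz on the closed cube. Fix $h\in\bbR^r$ and weight the probability by $e^{h\cdot S}/\bbE e^{h\cdot S}$. The columns remain independent, and their density becomes $w+O(N^{-1/2})$, uniformly on $I^r$.

Apply to all entries of row $i$ the increasing bijection $\phi_i$ of $I$ that makes them uniformly distributed again. We have $\phi_i'=1+O(N^{-1/2})$, so the resulting density $w'$ is still $w+O(N^{-1/2})$. By \eqref{commute} this operation does not change $R_i$. For continuous functions $F_i$ on $[-\infty,\infty]$, Lemma~\ref{copula} therefore gives
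$$
\bbE\Big(e^{h\cdot S}\prod F_i(R_i)\Big)=\Big(\bbE\prod F_i(R_i)+O(N^{-1/2})\Big)\,\bbE e^{h\cdot S}.
$$
The expectations $\bbE e^{2h\cdot S}$ are bounded, so we can pass to the limit. The claim follows from the uniqueness of the Laplace transform.

By Anderson's inequality, the upper limit of the probability of \eqref{RS} is at most $\bbP\{\max_i|G(t_i)|\le b+\eta\}$. It remains to let $\eta\to0$.
\end{proof}

\begin{lemma}\label{gauss}
For each $T>0$ we have $\limsup\limits_{b\to0}b^4\log\bbP\{|G|_T\le b\}\le-\gamma T$.
\end{lemma}

\begin{proof}
By \eqref{cov} the spectral density of $G$ is
$$
\varphi(\nu)=\frac2\pi\sum_{k\ge0}\frac1{\omega_k^2+\nu^2}\sim\varphi_0(\nu):=\frac{|\nu|^{-3/2}}{\pi\sqrt2},\qquad|\nu|\to\infty.
$$
Since $\int_\bbR|e^{i\nu t}-1|^2\varphi_0\,d\nu=4\sqrt{|t|/\pi}$, the function $\varphi_0$ is the spectral density of $\sigma B$, where $\cK\sigma^4=\gamma$.

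Fix $\theta\in(0,1)$, and choose $\nu_0$ with $\varphi\ge\theta^2\varphi_0$ for $|\nu|\ge\nu_0$. Let $Y$ be a centered Gaussian process with stationary increments, independent of $G$, with $Y(0)=0$ and spectral density $\varphi_0{\bf1}_{\{|\nu|<\nu_0\}}$. Comparing spectral densities, we see that $G-G(0)+Y$ has the law of $\theta\sigma B+Z$ with $Z$ independent of $B$.

Fix $\eta>0$. If $|G|_T\le b$ and $|Y|_T\le\eta b$, then $|G-G(0)+Y+c|_T\le(1+2\eta)b$ for some $c$ from a fixed $\eta b$-net of $[-b,b]$. By Anderson's inequality,
$$
\bbP\{|G|_T\le b\}\,\bbP\{|Y|_T\le\eta b\}\le C(\eta)\,\bbP\{\theta\sigma|B|_T\le(1+2\eta)b\}.
$$
The spectral density of $Y$ is at most $C\nu^{-2}$, which is that of a multiple of the Brownian motion. Thus Anderson's inequality also gives $\log\bbP\{|Y|_T\le\eta b\}=O(b^{-2})$. Apply part 1 of Proposition~\ref{tools} and let $\theta\to1$, $\eta\to0$.
\end{proof}

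\subsection{From a cube to the layer}

Denote by $\Lambda(N,\eps)$ the infimum of $\cR(v)$ over all $f\in\cM_N$ and all $v\in H^1(I^N)$ vanishing a.e.\ outside $\{|f|<\eps\}$. No condition is imposed on the boundary of the cube. Adding an idle variable shows that $\Lambda$ is nonincreasing in $N$.

\begin{lemma}\label{box}
For every $\eta>0$ there is $y_0>0$ such that
$$
\liminf_{\eps\to0}\Lambda(\lfloor y\eps^{-2}\rfloor,\eps)\ge\frac\gamma{(1+\eta)y^2},\qquad0<y\le y_0.
$$
\end{lemma}

\begin{proof}
Take $\alpha$ and $t_0$ as in Proposition~\ref{tools}, a positive integer $T$, and $h=2^{-k}$. Let $f,v$ be admissible; we may assume $v\ge0$ and $\|v\|=1$. Put $D=\{|f|<\eps\}$ and $A={\bf1}_De^{h\Delta}{\bf1}_D\ge0$. The spectral theorem and Jensen's inequality give
$$
\big(v,A^{(T+2t_0)/h}v\big)\ge(v,e^{h\Delta}v)^{(T+2t_0)/h}\ge e^{-(T+2t_0)\cR(v)}.
$$
The left-hand side is the expectation of $v(X(-t_0))\,v(X(T+t_0))$ over the event that $X(t)\in D$ for all $t\in h{\mathbb Z}\cap[-t_0,T+t_0]$. Keep only the conditions with $t\in[0,T]$, and call the resulting event ${\cal E}$. Put $\widetilde v=e^{t_0\Delta}v$. The Markov property, H\"older's inequality and hypercontractivity yield
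$$
e^{-(T+2t_0)\cR(v)}\le\bbE\big(\widetilde v(X(0))\,\widetilde v(X(T))\,{\bf1}_{\cal E}\big)\le\bbP({\cal E})^{1-\alpha}.
$$
Apply Lemma~\ref{convol} with $b=\sqrt y$, and then let $h\to0$. The lower limit in the statement is thus at least
$$
-\frac{1-\alpha}{T+2t_0}\,\log\bbP\{|G|_T\le\sqrt y\}.
$$
Choose $\alpha$ small, then $T$ large, and use Lemma~\ref{gauss}.
\end{proof}

Put $N_\pm(x)=\#\{j\colon\pm x_j\ge1\}$.

\begin{theorem}\label{key}
Let $\kappa_\pm>0$ and $\kappa:=\kappa_++\kappa_-=\gamma/(2\rho^3)$. Then, as $\rho\to\infty$,
$$
\|\nabla u\|^2+\int(\kappa_+^2N_++\kappa_-^2N_-)\,u^2\,dx\ge\frac{3\gamma-o(1)}{4\rho^2}\,\|u\|^2,
$$
uniformly in $\kappa_\pm$, $n$, $f\in\cM_n$ and $u\in H^1_0(\Theta_f)$.
\end{theorem}

\begin{proof}
Fix $\eta>0$, take $y_0$ from Lemma~\ref{box}, and put $R=3/y_0$, $L=R\rho>1$. For $v\in H^1(\bbR)$ we have the elementary inequalities
\begin{gather*}
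\int_{\pm t>L}(v'^2+\kappa_\pm^2v^2)\,dt\ge\kappa_\pm v(\pm L)^2,\\
v(\pm L)^2\ge\frac1{2L(1+\eta)}\int_{-L}^Lv^2\,dt-\frac{2L}\eta\int_{-L}^Lv'^2\,dt.
\end{gather*}
We use them in every variable. Since $\kappa L\to0$, the left-hand side in the theorem is at least
\begin{equation}\label{cells}
(1-o(1))\int\sum_{j\colon|x_j|<L}\Big((\partial_ju)^2+\frac{\kappa\,u^2}{2L(1+\eta)}\Big)\,dx.
\end{equation}

Cut $\bbR^n$ by the hyperplanes $x_j=\pm L$. In a cell where exactly $N$ coordinates lie in $(-L,L)$, fix the other coordinates. For the layer this is the same as freezing them. So either $u$ vanishes on the slice, or after a dilation it is admissible for $\Lambda(N,1/L)$. Hence \eqref{cells} is at least
$$
\frac{1-o(1)}{L^2}\,\inf_{N\ge1}\Big[\Lambda(N,1/L)+\frac{\gamma R^3}{4(1+\eta)}\cdot\frac N{L^2}\Big]\,\|u\|^2.
$$

Consider sequences $L\to\infty$ and $N$ with $N/L^2\to y\in[0,\infty]$. If $y<y_0$, then by Lemma~\ref{box} and the monotonicity in $N$ the lower limit of the bracket is at least
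$$
\frac\gamma{1+\eta}\Big(\frac1{y^2}+\frac{R^3y}4\Big)\ge\frac{3\gamma R^2}{4(1+\eta)}.
$$
If $y\ge y_0$, the second term of the bracket alone gives this bound. Since $R^2/L^2=\rho^{-2}$ and $\eta$ is arbitrary, the theorem follows.
\end{proof}

\section{Asymptotics of the bottom of the spectrum}\label{asymp}

\begin{theorem}\label{order}
Let $s=\frac1p+\frac1q\to0$. Then $\lb(\Theta_{p,q})\sim\frac12\sqrt{\gamma s}$.
\end{theorem}

\begin{proof}
Write $\lambda=\lb(\Theta_{p,q})$ and set
\begin{equation}\label{param}
\rho=(\gamma/s)^{1/4},\qquad\kappa_-=\frac\rho{2p},\qquad\kappa_+=\frac\rho{2q}.
\end{equation}
Then $\kappa=\gamma/(2\rho^3)$ and $p\kappa_-^2+q\kappa_+^2=\gamma/(4\rho^2)$. We have to show that $\rho^2\lambda\to\gamma/2$. Since $N_-\le p$ and $N_+\le q$ in $\Theta_{p,q}$, Theorem~\ref{key} gives $\liminf\rho^2\lambda\ge\gamma/2$. For the opposite estimate fix $T>0$ and $\eta\in(0,1/3)$, and put $\tau=T\rho^2$.

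\smallskip
\emph{Step 1: a test function for the semigroup.} Let $m(x)=x_{(p+1)}$ and $V(t)=\kappa_+t^++\kappa_-t^-$, where $t^\pm=\max(\pm t,0)$. Since $p\kappa_-=q\kappa_+$, the convex function $c\mapsto\sum_jV(x_j-c)$ is minimal at $c=m(x)$. Hence
\begin{equation}\label{Phi}
\Phi(x):=\exp\Big(-\sum_jV(x_j-m(x))\Big)\ge\exp\Big(-\sum_jV(x_j)\Big).
\end{equation}
Consider the probability density proportional to $\Phi^2$ on $\Theta_{p,q}$. Up to a permutation, the coordinates of a point with this density are $c+\xi_j$, where all variables are independent and have the following laws: $c$ is uniform in $I$; $\xi_0=0$; $q$ of the $\xi_j$ are exponential with parameter $2\kappa_+$; and for the other $p$ indices $-\xi_j$ is exponential with parameter $2\kappa_-$.

Let $Z_j(t)=\xi_j+\sqrt2\,W_j(t)$, with independent standard Brownian motions $W_j$. The Dirichlet semigroup of $\Theta_{p,q}$ satisfies $(\Phi,e^{\tau\Delta}\Phi)\le e^{-\tau\lambda}\|\Phi\|^2$. We write it by the Feynman--Kac formula, keep only $|c|<\eta$, and use \eqref{Phi} and the invariance of $\Phi$ under common shifts. This gives
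$$
e^{-\tau\lambda}\ge\eta\,\bbE\Big({\bf1}_{\cal E}\exp\sum_j\big(V(\xi_j)-V(Z_j(\tau))\big)\Big),\qquad{\cal E}=\{|m(Z)|_\tau<1-\eta\}.
$$
Note that $V(t)=\pm\kappa_\pm t+\kappa t^\mp$. Let $\widetilde\bbE$ refer to the law under which $Z_j$ has the constant drift $\mp2\kappa_\pm$ if $\pm\xi_j>0$. The Cameron--Martin formula yields
\begin{equation}\label{CM}
e^{-\tau\lambda}\ge\eta\,e^{\gamma T/4}\,\widetilde\bbE\big({\bf1}_{\cal E}\,e^{-\kappa D}\big),\qquad D=\sum_j|Z_j(\tau)|\,{\bf1}_{\{\xi_jZ_j(\tau)\le0\}}.
\end{equation}

Let $\chi$ be $0$ on $(-\infty,1-3\eta]$, $1$ on $[1-\eta,\infty)$, and linear in between. Put
$$
J_\pm(t)=\frac1\rho\sum_j\big(\chi(\pm Z_j(\rho^2t))-{\bf1}_{\{\pm\xi_j>0\}}\big).
$$
If $J_+<0$, fewer than $q$ particles lie in $[1-\eta,\infty)$, and similarly for $J_-$. So ${\cal E}$ holds whenever $J_+$ and $J_-$ are negative on $[0,T]$. The path $Z_0$ contributes $o(1)$ in probability to $J_\pm$ and $\kappa D$, and we omit it below.

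\smallskip
\emph{Step 2: passage to a Poisson system.} The quantities $J_\pm$ and $D$ depend only on the paths that visit $[-1,1]$ by the time $\tau$. We claim that the law of this collection is within $o(1)$, in total variation, of the corresponding law for paths without drift started from a Poisson process of intensity $\rho$ on $\bbR$.

Put $L=\rho^{3/2}$. In both systems the intensity of starting points is at most $\rho$, and the drift moves a path by $O(1/\rho)$. So the expected number of visiting paths started outside $(-L,L)$ is at most $C\rho\int_L^\infty e^{-(x-2)^2/(4\tau)}dx=o(1)$.

The number of starting points in $(0,L)$ is binomial with success probability at most $2\kappa L=o(1)$. This probability bounds the total variation distance to the Poisson law with the same mean \cite{BH}. After this replacement the paths form a Poisson process, and their starting points have the intensity $\rho e^{-2\kappa_+x}$.

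The Hellinger affinity of two Poisson laws with intensity measures $\nu,\nu'$ equals $\exp(-\frac12\int(\sqrt{d\nu}-\sqrt{d\nu'})^2)$. For our two intensities on the path space the integral is
$$
\rho\int_0^L\big(1+e^{-2\kappa_+x}-2e^{-\kappa_+x-\kappa_+^2\tau/4}\big)\,dx\le C\rho L\kappa^2(L^2+\tau)=O(\rho^{-1/2}).
$$
The paths started in $(-L,0)$ are independent of these and are treated in the same way. The claim follows.

\smallskip
\emph{Step 3: the limit.} In the Poisson system $D$ has mean $\rho\tau$ and variance $C\rho\tau^{3/2}$. Therefore $\kappa D\to\gamma T/2$ in probability.

The convergence of $J_\pm$ is a version of the theorem of \cite{Ha,DGL}; here is a direct proof. We have $\bbE J_\pm(t)=-(1-2\eta)$, and the variances of $J_\pm(0)$ and of $J_+(t)+J_-(t)$ are $O(1/\rho)$. The $k$th cumulant of $J_\pm(t+\delta)-J_\pm(t)$ equals
$$
\rho^{1-k}\,\bbE\int_\bbR(\chi(x+\zeta)-\chi(x))^k\,dx,
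$$
where $\zeta$ is centered normal with variance $2\rho^2\delta$. The inner integral is bounded in modulus by $C\min(|\zeta|,|\zeta|^k)$, and for $k=2$ it is $|\zeta|+O(1)$.

Thus the variance of the increment tends to $2\sqrt{\delta/\pi}$. The cumulants of order $k\ge3$ are $O(\rho^{2-k})$, and by H\"older's inequality so are the joint ones. Moreover, for $k\ge2$ the cumulant is at most $C\delta^{(k-1)/2}$ in modulus. So for $\delta\le1$ the sixth moment of the increment is at most $C\delta^{3/2}$, which gives tightness. Consequently, jointly in $C[0,T]$,
$$
J_\pm+1-2\eta\ \Longrightarrow\ \pm\sigma_1B,\qquad\sigma_1^2=2/\sqrt\pi,\qquad\cK\sigma_1^4=\gamma/4.
$$
Now \eqref{CM} implies
$$
\liminf e^{-T\rho^2\lambda}\ge\eta\,e^{-\gamma T/4}\,\bbP\{\sigma_1|B|_T<1-2\eta\}.
$$
Letting $T\to\infty$, we obtain $\limsup\rho^2\lambda\le\frac\gamma4+\frac\gamma4(1-2\eta)^{-4}$. Finally, let $\eta\to0$.
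\end{proof}

\begin{theorem}\label{extremal}
As $n\to\infty$,
$$
\mu_n\sim\sqrt{\gamma/n}=4\sqrt{\cK/(\pi n)}.
$$
This asymptotics is attained by the layers $\Theta_{p,q}$ with $p+q+1=n$, $|p-q|\le1$.
\end{theorem}

\begin{proof}
The upper estimate is contained in Theorem~\ref{order}. For the lower one, apply Theorem~\ref{key} with $\rho=(\gamma n/4)^{1/4}$ and $\kappa_\pm=\rho/n$. Since $N_++N_-\le n$ and $\rho^2/n=\gamma/(4\rho^2)$, every $f\in\cM_n$ satisfies $\lb(\Theta_f)\ge(\gamma-o(1))/(2\rho^2)$, uniformly in $f$.
\end{proof}

\begin{corollary}
The quantity $\lb(\Theta_{p,q})\sqrt{1+\min(p,q)}$ lies between two positive absolute constants for all $p,q\ge0$. The bottom of the spectrum of the cross tends to zero as $n\to\infty$, contrary to the conjecture in {\rm\cite[Remark 3]{BN}}.
\end{corollary}

\begin{proof}
By Theorem~\ref{HVZ}, $\lb(\Theta_{p,q})$ is nonincreasing in $p$ and in $q$. Together with Theorem~\ref{order} this gives the first assertion. The second holds because the cross contains every $\Theta_f$.
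\end{proof}

\section{Discrete spectrum}\label{discrete}

\subsection{Existence and absence of bound states}

\begin{theorem}\label{exist}
Let $n\ge2$. The inequality $\lb(\Theta_f)<\ld(\Theta_f)$ holds if $\lb(\Theta_f)=\mu_n$, and also if $f$ is an order statistic.
\end{theorem}

\begin{proof}
1. Let $g\in\cM_{n-1}$ have a normalized ground state $U$ with eigenvalue $\lambda$. Replace the last variable of $g$ by $\min(x_{n-1},x_n)$. We show that this strictly lowers $\lb$, using a test function of Goldstone--Jaffe type \cite{GJ}.

It suffices to consider functions symmetric in $x_{n-1},x_n$. On the half $t=x_n-x_{n-1}>0$, in the coordinates $(x',t)\in\Theta_g\times\bbR_+$, the form $\|\nabla u\|^2-\lambda\|u\|^2$ becomes
$$
Q(u)=\int\big(|\nabla'u|^2-\lambda u^2-2\,\partial_{n-1}u\,\partial_tu+2(\partial_tu)^2\big)\,dx'dt.
$$
Choose $\phi\in C_0^\infty(\Theta_g)$ with $(\phi,\partial_{n-1}U)<0$. Then
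$$
\lim_{\beta\to+0}Q(Ue^{-\beta t}+\eps\phi e^{-t})=2\eps\,(\phi,\partial_{n-1}U)+\eps^2Q(\phi e^{-t}),
$$
which is negative for small $\eps>0$.

Start from the interval and take an extremal $g$ at each step. By induction $\mu_n<\mu_{n-1}$, while $\ld(\Theta_f)\ge\mu_{n-1}$ for all $f\in\cM_n$ by Theorem~\ref{HVZ}. This proves the first assertion, and the second one for $n=2$.

2. We continue by induction, with the test function of \cite[Theorem 2]{BN}. Let $n=p+q+1\ge3$, $q\ge1$, and let $U$ be the ground state of $\Theta_{p,q-1}$, with eigenvalue $\lambda$. It is symmetric in its variables. Put $\ell(x')=\max_{j<n}x_j$. Define $u=U(x')e^{-\beta x_n}$ for $x_n>\ell(x')$, and extend it by symmetry. Then $u\in H^1_0(\Theta_{p,q})$. We integrate in $x_n$ and test the equation for $U$ with $Ue^{-2\beta\ell}$. This gives
$$
\frac1n\big(\|\nabla u\|^2-\lambda\|u\|^2\big)=\int\Big(U\,\nabla U\cdot\nabla\ell+\frac\beta2\,U^2\Big)e^{-2\beta\ell}\,dx'.
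$$
Since $\ell>-1$ in the layer, as $\beta\to+0$ the right-hand side tends to $-\frac12\int U^2\,d(\Delta\ell)$. Here $\Delta\ell$ is a positive multiple of the surface measure on the set where the two largest coordinates coincide. This set meets $\Theta_{p,q-1}$, so the limit is negative.

Thus $\lb(\Theta_{p,q})<\lb(\Theta_{p,q-1})$. By reflection, $\lb(\Theta_{p,q})<\lb(\Theta_{p-1,q})$ if $p\ge1$. It remains to apply Theorem~\ref{HVZ}.
\end{proof}

A layer in $\bbR^3$ without discrete spectrum was constructed in \cite{BM} by means of a very sharp dihedral angle. In high dimension right angles suffice.

\begin{corollary}
Let $p$ be large, and let $f(x,y)=\min(x_{(p+1)},y)$, where $x\in\bbR^{2p+1}$, $y\in\bbR$. Then $\Theta_f$ has no discrete spectrum.
\end{corollary}

\begin{proof}
By Theorem~\ref{order}, $\lambda:=\lb(\Theta_{p,p})\le\pi^2/16$. For $y>1$ the layer is the cylinder over $\Theta_{p,p}$, so the Rayleigh quotient over this part is at least $\lambda$. Over the part $|y|<1$ it is at least $\pi^2/16$, because of the Dirichlet condition at $y=-1$. Hence $\lb(\Theta_f)\ge\lambda\ge\ld(\Theta_f)$.
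\end{proof}

\subsection{Layers with many bound states}

\begin{theorem}\label{many}
For every $M$ there is a layer $\Theta_f$ with at least $M$ eigenvalues, counted with multiplicity, below the continuous spectrum.
\end{theorem}

\begin{proof}
We construct an almost extremal layer whose low energy states occupy a special region, and then glue $M$ permuted copies of it.

Let $M\ge2$. We fix a small $\eps>0$ and take a large odd $n$. The constants $C$, and those in $O(\eps)$ and $O(\eps^2n)$, depend only on $M$. Put $\mu=\sqrt{\gamma/n}$ and $m=n/(2M)$, and let $\med$ be the median.

Let $\zeta(t)=\min(1,(2-|t|)^+)$ and $c_L(x)=\frac1n\sum_j\zeta(x_j/L)$. The one-dimensional inequality $\max v^2\le\|v\|\,\|v'\|$ gives $\int c_Lu^2\,dx\le4Ln^{-1/2}\|u\|\,\|\nabla u\|$. Hence
\begin{equation}\label{crowd}
\cR(u)\ge\frac{\delta^2n}{16L^2}\quad\text{if $c_L\ge\delta$ on the support of $u$.}
\end{equation}
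For a partition $S=(S_0,S_1,\dots,S_M)$ of the indices put
$$
a_i(x)=\frac1{2\eps m}\sum_{j\in S_i}\psi(x_j/\sqrt n),\qquad1\le i\le M.
$$
All cutoffs below are fixed Lipschitz functions of the $a_i$ and of $c_L$ with $L\ge\sqrt n$. Their squared gradients are $O(n^{-2})$, with a constant depending on $\eps$.

\smallskip
\emph{Step 1: one well.} Let $L=c\,n^{3/4}$, with a small absolute constant $c$. By Theorem~\ref{order}, \eqref{IMS} and \eqref{crowd}, there is $U\in H^1_0(\Theta_{\med})$ with $\|U\|=1$ and $\cR(U)\le(1+o(1))\mu$, on whose support $c_L\le0.01$ and $c_{\sqrt n}\le\eps^2$.

Given $x$, distribute the indices independently at random. The index $j$ goes to $S_1$ with probability
$$
\theta_j(x)=\frac1{2M}\Big(1+8\eps\Big(\psi(x_j/L)-\frac1n\sum_k\psi(x_k/L)\Big)\Big),
$$
to each of $S_2,\dots,S_M$ with probability $1/(2M)$, and to $S_0$ otherwise. Let $w_S(x)$ be the square root of the probability of the partition $S$. Then $\sum_Sw_S^2=1$, and by independence
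$$
\sum_S|\nabla w_S|^2\le C\sum_j|\nabla\theta_j|^2\le C\eps^2nL^{-2}\le C\eps^2\mu.
$$
On the support of $U$ we have $\sum_j\sgn x_j=O(\eps^2n)$. Therefore $\bbE|S_i|=m$ for $i\ge1$, and
$$
\bbE a_1=\frac4n\sum_j|\psi(x_j/L)|+O(\eps)\ge3.9,\qquad\bbE a_i=O(\eps)\quad(i\ge2).
$$
By Chebyshev's inequality, with probability $1-o(1)$ uniformly in such $x$, we have $a_1>3.8$, $a_i<0.2$ for $i\ge2$, and
\begin{equation}\label{sizes}
\big||S_i|-m\big|\le\eps^2n,\qquad1\le i\le M.
\end{equation}

Let $\chi_S$ be a cutoff which equals $1$ where these inequalities for the $a_i$ hold, and which is supported in $\{a_1\ge3.5,\ a_i\le0.5\text{ for }i\ge2\}$. Sum over the partitions satisfying \eqref{sizes}. The squared norms of the functions $\chi_Sw_SU$ add up to $1-o(1)$. By \eqref{IMS} their Dirichlet integrals add up to at most $(1+C\eps^2)\mu$. So we can fix a partition satisfying \eqref{sizes} for which $u=\chi_Sw_SU$ has $\cR(u)\le(1+C\eps^2)\mu$.

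For $k=1,3$ let $y_{i,k}$ be the $\lceil(\frac12+k\eps)m\rceil$th largest of the numbers $x_j$, $j\in S_i$. Suppose $c_{\sqrt n}(x)\le\eps^2$. Then the number of $j\in S_i$ with $x_j\ge1$, and the number of those with $x_j>-1$, both equal $(\frac12+\eps a_i)m+O(\eps^2n)$. For small $\eps$ it follows that
\begin{equation}\label{switch}
y_{i,k}\ge1\ \text{ if }\ a_i\ge k+\tfrac12;\qquad y_{i,k}\le-1\ \text{ if }\ a_i\le k-\tfrac12.
\end{equation}
Put $Y=y_{1,3}$, $Z=\max_{i\ge2}y_{i,1}$ and $g=\max(\min(\med,Y),Z)\in\cM_n$. On the support of $u$ we have $Y\ge1$ and $Z\le-1$. So $u\in H^1_0(\Theta_g)$ and $\lb(\Theta_g)\le(1+C\eps^2)\mu$.

\smallskip
\emph{Step 2: a gap below the threshold.} As long as some variable of $g$ can be frozen with an increase of $\lb$ smaller than $n^{-7/4}$, we freeze it. The process stops at some $g_1\in\cM_{n-r}$. With $\lambda=\lb(\Theta_{g_1})$, Theorem~\ref{HVZ} gives
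\begin{equation}\label{gap}
\ld(\Theta_{g_1})\ge\lambda+n^{-7/4},\qquad\mu_{n-r}\le\lambda\le(1+C\eps^2)\mu+n^{-3/4}.
\end{equation}
Since the constant in Theorem~\ref{extremal} is exact, this forces $r\le C\eps^2n$. We have $g_1=\max(\min(h,Y_1),Z_1)$, where $h$ is an order statistic and $Y_1,Z_1$ are obtained from $Y,Z$ by freezing. From now on the frozen indices are deleted from $S_i$, $a_i$ and $c_{\sqrt n}$.

\smallskip
\emph{Step 3: gluing.} For $i\ge2$ take a permutation that interchanges $S_1$ and $S_i$, except for $O(\eps^2n)$ indices, and fixes all other indices. It preserves $h$ and transforms $g_1,Y_1,Z_1$ into functions $g_i,Y_i,Z_i$. Define
$$
f=\max\big(\min(h,\max_iY_i),\ \min_iZ_i\big)\in\cM_{n-r}.
$$
Freezing and permuting change the counts used in \eqref{switch} only by $O(\eps^2n)$. So on the set $\{c_{\sqrt n}\le\eps^2\}$ we have
$$
Y_i\le-1\ \text{ if }\ a_i\le2.5;\qquad Z_i\ge1\ \text{ if }\ a_j\ge1.5\ \text{ for some }j\ne i.
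$$
Cover this set by the following parts.

For $1\le i\le M$, let $\Omega_i$ be the part where $a_i>2$ and $a_j<2$ for all $j\ne i$. These parts are disjoint. In $\Omega_i$ we have $Y_j\le-1$ and $Z_j\ge1$ for $j\ne i$. So there $\Theta_f$ coincides with $\Theta_{g_i}$, and the layers $\Theta_{g_j}$, $j\ne i$, do not meet $\Omega_i$.

Let $\Omega_0$ be the part where no $i$ satisfies both $a_i\ge2.5$ and $\max_{j\ne i}a_j\le1.5$. At each of its points either all $Y_i\le-1$ or all $Z_i\ge1$. Hence $\psi(f)=\psi(\min_iZ_i)$ and $\psi(g_i)=\psi(Z_i)$ there. The right-hand sides depend on at most $(\frac12+M\eps^2)n$ variables. By Theorem~\ref{extremal}, a function from $H^1_0(\Theta_f)$ or $H^1_0(\Theta_{g_i})$ supported in $\Omega_0$ has $\cR\ge1.3\mu$. By \eqref{crowd} the same is true for functions supported in $\Omega_*=\{c_{\sqrt n}>\eps^2/2\}$. Note that $1.3\mu>\lambda+n^{-7/4}$.

Apply \eqref{IMS} with a partition subordinate to $\Omega_*,\Omega_0,\dots,\Omega_M$. For the ground state of $\Theta_{g_i}$ it shows that the piece supported in $\Omega_i$ has $\cR\le\lambda+O(n^{-2})$. These $M$ pieces belong to $H^1_0(\Theta_f)$ and have disjoint supports. On the other hand, the same partition, Persson's formula and \eqref{gap} give
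$$
\ld(\Theta_f)\ge\min\big(\ld(\Theta_{g_1}),\,1.3\mu\big)-O(n^{-2})\ge\lambda+n^{-7/4}-O(n^{-2}).
$$
For large $n$ the min-max principle completes the proof.
\end{proof}

\section{Application to Brownian exit times}\label{exit}

Let $W$ be a standard Brownian motion in $\bbR^n$, and let $\tau_x$ be the exit time of $x+W$ from $\Theta_f$. The case $f=\min_jx_j$ was studied in \cite{LN} for $n=2$ and in \cite{BN} for all $n$.

\begin{theorem}\label{times}
For $f\in\cM_n$ and $x\in\Theta_f$,
$$
\lim_{t\to\infty}t^{-1}\log\bbP\{\tau_x>t\}=-\lb(\Theta_f)/2.
$$
For the layers of Theorem~\ref{exist}, with the normalized positive ground state $U$,
$$
\bbP\{\tau_x>t\}\sim U(x)\,e^{-\lb(\Theta_f)t/2}\int_{\Theta_f}U\,dy.
$$
\end{theorem}

\begin{proof}
The probability is the integral of the transition density $p_t(x,\cdot)$ of the killed motion. The region $|y-x|>t^2$ contributes $O(e^{-t^3/4})$. For $t\ge1$ we have $\|p_t(x,\cdot)\|\le Ce^{-\lb t/2}$, so the rest contributes $O(t^ne^{-\lb t/2})$.

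If $0\le u\in C_0^\infty(\Theta_f)$, $u\ne0$, then $p_1(x,\cdot)\ge cu$ with $c>0$. By Jensen's inequality the probability is at least $c'e^{-\cR(u)t/2}$. This proves the first formula.

For the second, apply the same splitting to $p_t(x,\cdot)-e^{-\lb t/2}U(x)U$. Its norm is $O(e^{-\lambda't/2})$ with some $\lambda'>\lb$, and $U$ is integrable.
\end{proof}

By self-similarity, $\bbP\{|f(W)|_1<\eps\}=\bbP\{\tau_0>\eps^{-2}\}$. Theorems~\ref{extremal} and \ref{times} therefore give
$$
\max_{f\in\cM_n}\ \lim_{\eps\to0}\eps^2\log\bbP\{|f(W)|_1<\eps\}\sim-2\sqrt{\frac{\cK}{\pi n}},\qquad n\to\infty.
$$
Thus, among all processes built from $n$ independent Brownian motions by maxima and minima, the median has asymptotically the smallest rate of escape from an interval.

\end{document}
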